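\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}

\newcommand{\bdy}{\partial}
\newcommand{\cut}{{\backslash\backslash}}
\newcommand{\guts}{\operatorname{guts}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\negeul}{\chi_{-}}
\newcommand{\GA}{\mathbb{G}_A}
\newcommand{\GRA}{\mathbb{G}'_A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Guts of state surfaces from plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni, and Purcell computed the Euler characteristic of the guts of the all--$A$ state surface of any $A$--adequate link diagram. We give a short proof of their theorem, with no tentacle chasing and no normal surface theory. The main observation is that their upper polyhedron, viewed as a plane graph, is obtained by gluing the graphs of the lower polyhedra along boundaries of faces. The formula then follows by counting the vertices and edges of one finite graph.
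\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

When a $3$--manifold is cut along an essential surface, the theory of Jaco--Shalen \cite{JS} and Johannson \cite{Joh} divides the result into $I$--bundles, Seifert fibered pieces, and a remainder called the \emph{guts}. In a hyperbolic manifold, the Euler characteristic of the guts gives a lower bound on volume, by a theorem of Agol, Storm, and Thurston \cite{AST}. Lackenby computed it for the checkerboard surfaces of alternating links \cite{Lac}, using the polyhedra of Menasco \cite{Men}.

The main theorem of the monograph of Futer, Kalfagianni, and Purcell \cite[Theorem 5.14]{FKP} extends this computation to all $A$--adequate diagrams. Together with work of Dasbach and Lin \cite{DL}, it relates the guts, and hence the volume, to a coefficient of the colored Jones polynomial. Its proof occupies Chapters 2--5 of \cite{FKP}. Futer found a short proof of the accompanying criterion for fibering \cite{Fut}, but we know of no second proof of the formula for the guts. This paper supplies one.

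\subsection{State surfaces and their guts}

Let $D \subset S^2$ be a connected diagram of a link $K \subset S^3$. The $A$--resolution of all the crossings turns $D$ into disjoint \emph{state circles}. We record each crossing by a \emph{segment} joining the two strands of its resolution. The graph $\GA$ has the circles as vertices and the segments as edges, and $D$ is \emph{$A$--adequate} if no edge of $\GA$ is a loop. Identifying edges with the same endpoints gives the reduced graph $\GRA$.

The \emph{state surface} $S_A$ consists of disjoint disks below $S^2$ that cap off the state circles, together with a half--twisted band along each segment. Write $M = S^3 \cut S_A$ for the exterior of a regular neighborhood of $S_A$. We regard $K$ as lying on $\bdy M$. An annular neighborhood of $K$ in $\bdy M$ is the \emph{parabolic locus}, and the rest of $\bdy M$ is a compact surface $R$ that double covers $S_A$. Then $\guts(M)$ is the closure of the complement of the characteristic submanifold of $(M,R)$. For a compact complex $Y$, let $\negeul(Y)$ be the sum of $\max\{0, -\chi(Y_i)\}$ over its components $Y_i$. In particular, it will not matter whether solid tori are counted as guts.

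\begin{maintheorem}[Futer--Kalfagianni--Purcell]
For every connected $A$--adequate diagram,
$$\negeul(\guts(S^3 \cut S_A)) \: = \: \negeul(\GRA) - \|E_c\|.$$
\end{maintheorem}

Here $\|E_c\|$ is the least number of complex product disks needed to span the $I$--bundle of the upper polyhedron of $M$. We construct that polyhedron in Section \ref{sec:balls} and recall the other terms in Definition \ref{def:ec}. The diagram need not be prime or reduced, and the link need not be hyperbolic.

\subsection{Comparison with earlier work}

The proof in \cite{FKP} has three stages. First, a case analysis called tentacle chasing shows that the upper polyhedron has simply connected faces and is prime. Second, normal surface theory and further tentacle chasing show that the characteristic $I$--bundle is spanned by product disks lying in single polyhedra. Third, spanning sets are chosen in all the polyhedra, and their redundancy is counted.

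We replace the first stage by one induction (Proposition \ref{prop:embed}), which also places a copy of each lower polyhedron's graph inside the graph of the upper one. In place of the other two stages, we express the Euler characteristic of the $I$--bundle by that of a finite graph, and simplify this graph with one application of the Jordan curve theorem. Beyond elementary topology, the only theorem we quote is the one that defines the characteristic submanifold. From \cite{FKP} we take definitions and the construction of the polyhedra, but no results.

Several of the ideas have precedents. Our induction follows the decomposition of $S_A$ as a Murasugi sum, as do the arguments of Ozawa \cite{Oza} and Futer \cite{Fut}. The homeomorphism it produces extends the clockwise map of \cite[Definition 4.7 and Lemma 4.8]{FKP}, read in reverse, from the white faces to the whole sphere. Superimposing curves from two polyhedra and forcing a second intersection, as in Lemma \ref{lem:diagonal}, is Lackenby's idea \cite[Lemma 7]{Lac}, and is also used in \cite{FKP}. Our plane graphs are Whitehead graphs, whose cut pairs are studied by Cashen and Macura \cite{CM}. The finite graph is a version of Stallings' fiber product \cite{Sta}. Finally, the description of $I$--bundles by pairs of boundary components of the universal cover is familiar from Kleinian groups; see Thurston \cite{Thu} and Walsh \cite{Wal}.

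\subsection{Organization}

Section \ref{sec:polyhedra} describes the polyhedra by plane graphs. Section \ref{sec:bundles} reduces the $I$--bundle to a finite graph, and Section \ref{sec:guts} carries out the count. Section \ref{sec:discussion} contains remarks on fibers and on other states.

From now on $D$ is connected and $A$--adequate, with $c$ crossings and $v_A$ state circles, and $\GRA$ has $e'_A$ edges. We assume $c \geq 1$, since otherwise $M$ is a ball and every term in the theorem is zero.

\section{Polyhedra and plane graphs}\label{sec:polyhedra}

In this section, we cut $M$ into balls and record how $K$ meets each of them by a plane graph. We then show how the upper graph is assembled from the lower ones.

\subsection{Cutting into balls}\label{sec:balls}

Let $J \subset S^2$ be, to begin with, the union of the state circles. A \emph{non-prime arc} is an arc across a component of $S^2 \smallsetminus J$ that misses the segments, has both ends on one state circle, and divides this component into two parts that each contain a segment. Add disjoint non-prime arcs to $J$, one at a time, until there are none left. Let $H$ be the union of $J$ and the segments; this graph is connected.

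A component of $S^2 \smallsetminus J$ that contains a segment is a \emph{polyhedral region}. The segments cut it into open disks, called \emph{white faces}. Every other component of $S^2 \smallsetminus J$ is a disk bounded by a state circle, called an \emph{innermost disk}.

Let $N$ be a regular neighborhood of the caps and the segments, so that $M = S^3 \smallsetminus \Int N$. Away from the segments, $K$ runs along the top of $\bdy N$, above the state circles. Near a segment $s$, rotate the diagram so that $s$ is vertical on the page. The over-strand then crosses the top of the tube around $s$, from upper left to lower right. The under-strand arrives from the upper right, descends through $S^2$ on the right of $s$, passes beneath the tube, rises through $S^2$ on the left of $s$, and leaves at the lower left.

Below each non-prime arc, hang a disk whose remaining boundary lies on the cap of the corresponding circle. Choose these disks disjoint in $M$, and add their neighborhoods to $N$. This changes $N$ only by an isotopy that fixes $K$.

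Now $S^2 \cap M$ consists of one disk for each component of $S^2 \smallsetminus H$. These disks cut $M$ into one ball above $S^2$ and one ball beneath each component of $S^2 \smallsetminus J$. The ball beneath an innermost disk misses $K$ and is attached along that disk alone, so we absorb it into the ball above. We are left with an \emph{upper polyhedron}, and a \emph{lower polyhedron} for each polyhedral region, glued along the white faces. This is the decomposition of \cite[Chapter 2]{FKP}. It shows that $M$ is a handlebody. Since $\bdy M = \bdy N$, we have
\begin{equation}\label{eq:chiM}
\chi(M) = \chi(N) = v_A - c.
\end{equation}

\subsection{The upper and lower graphs}

In the boundary sphere of each polyhedron, collapse every white face to a vertex. The arcs of $K$ become the edges of a graph. Viewed from above, these graphs are as follows; see Figure \ref{fig:local}.

\begin{define}\label{def:graphs}
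Place a vertex in each white face $w$, and call it $w$ as well.

The \emph{lower graph} $\Gamma_Q$ of a polyhedral region $Q$ uses the vertices in $Q$. It has one edge crossing each segment of $Q$ at its midpoint.

The \emph{upper graph} $\Gamma^+$ uses all the vertices. Start with the state circles and segments. For each segment $s$, drawn vertically, erase a short arc of circle just to the right of its top end, and another just to the left of its bottom end. Call the erased arcs \emph{gaps}. Join the two resulting loose ends to the vertices on the right and on the left of $s$, respectively.
\end{define}

\begin{figure}[h]
\begin{tikzpicture}[scale=.8]
\draw[gray] (-2,1)--(2,1) (-2,-1)--(2,-1) (0,1)--(0,-1);
\draw[very thick] (-1.5,0)--(1.5,0);
\fill (-1.5,0) circle (3pt) (1.5,0) circle (3pt);
\node[left] at (0,.5) {$s$};
\begin{scope}[xshift=5.2cm]
\draw[dotted] (0,1)--(.6,1) (0,-1)--(-.6,-1);
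\draw[very thick] (-2,1)--(0,1)--(0,-1)--(2,-1)
  (2,1)--(.6,1)--(1.5,0) (-2,-1)--(-.6,-1)--(-1.5,0);
\fill (-1.5,0) circle (3pt) (1.5,0) circle (3pt);
\node[left] at (0,.5) {$s$};
\end{scope}
\begin{scope}[xshift=9cm]
\fill[gray!25] (0,1)--(0,-1)--(2.4,-1)--(1.5,0)--(.6,1)--cycle;
\draw[dotted] (0,1)--(.6,1) (2.4,-1)--(3,-1);
\draw[very thick] (-.6,1)--(0,1)--(0,-1)--(2.4,-1)--(1.5,0)--(.6,1)--(1.8,1)
  (3,.3)--(3,-1)--(3.6,-1);
\fill (1.5,0) circle (3pt);
\node[left] at (0,.5) {$s$};
\node[above right] at (1.5,0) {$w$};
\end{scope}
\end{tikzpicture}
\caption{Left: a lower graph near a segment. Center: the upper graph, with the gaps dotted. Right: a detour, with its sector shaded.}
\label{fig:local}
\end{figure}

An end of an edge is a \emph{spoke}, and the angle between consecutive spokes at a vertex is a \emph{corner}. Each side of each segment gives one spoke of $\Gamma^+$ and one spoke of a lower graph, at the same vertex $w$. Both represent the same point of $K \cap \bdy w$, and we identify them. Thus there are $2c$ spokes in all, and $\Gamma^+$ has $c$ edges. At each vertex we number the spokes cyclically, counterclockwise, and let corner $i$ lie between spokes $i$ and $i+1$. A vertex of valence two is a \emph{bigon}.

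In the manifold $M$, the corners at $w$ are the arcs of $R \cap \bdy w$. The faces of each graph are the components of the intersection of $R$ with its polyhedron. (In \cite{FKP}, our faces, corners, and edges are called shaded faces, ideal edges, and ideal vertices.)

\begin{define}
A graph in $S^2$ is \emph{prime} if each of its faces is one side of a simple closed curve in the graph.
\end{define}

A prime graph is connected, its vertices have valence at least two, and
\begin{equation}\label{eq:prime}
\text{the corners at any one vertex lie in distinct faces.} \tag{P}
\end{equation}

\begin{lemma}[Lower graphs]\label{lem:lower}
Every lower graph is prime. Over all the lower graphs, there are exactly $e'_A$ unordered pairs of faces that share an edge.
\end{lemma}

\begin{proof}
Each component of $J$ is one state circle with disjoint chords attached. By the Jordan curve theorem, it contributes at most one boundary curve to a region $Q$, and two components of $J$ border at most one common region. The graph $\Gamma_Q$ is a spine of $Q$. So its faces correspond to the boundary curves of $Q$, hence to distinct state circles, and two faces share an edge exactly when a segment joins their circles. This gives the count.

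Now walk around a face of $\Gamma_Q$. By adequacy, no edge is repeated. If a vertex $w$ were repeated, the white face $w$ would border two of the arcs into which the segments divide a single boundary curve of $Q$. An arc across $w$ joining these two would be non-prime, contrary to the choice of $J$.
\end{proof}

\begin{prop}[Lower inside upper]\label{prop:embed}
The upper graph $\Gamma^+$ is prime. For each polyhedral region $Q$, there is a homeomorphism $h$ of $S^2$ with $h(\Gamma_Q) \subset \Gamma^+$, which fixes every vertex of $\Gamma_Q$ and takes spoke $i$ of $\Gamma_Q$ at that vertex to spoke $i+1$ of $\Gamma^+$.
\end{prop}

Note that $h$ may take an edge of $\Gamma_Q$ to a path of several edges.

\begin{proof}
We use induction on the number of polyhedral regions.

\smallskip

\underline{Case 1:} There is only one region $Q$. Then every state circle bounds an innermost disk. Let $w$ be the white face on the right of a segment $s$, and follow $\Gamma^+$ down from the midpoint of $s$. The path runs counterclockwise along $\bdy w$ until it reaches the gap just before the next segment. There it turns to the vertex $w$, arriving along the spoke that follows the spoke of $s$. See Figure \ref{fig:local}, right.

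Push each such path slightly into its white face, keeping its endpoints fixed. Then $\Gamma^+$, like $\Gamma_Q$, meets each white face in a star that joins the vertex to the midpoints of the surrounding segments. Two such stars in a disk are isotopic relative to the boundary. This gives the required $h$, with $h(\Gamma_Q) = \Gamma^+$, and $\Gamma^+$ is prime by Lemma \ref{lem:lower}.

We record one more feature of this case. The two ends of the gap at the top of $s$ are joined by a \emph{detour} in $\Gamma^+$: go down $s$, continue to $w$ as above, and return along the spoke of $s$. The gap and its detour bound a \emph{sector} of $w$, whose interior misses $\Gamma^+$. Hence the face of $\Gamma^+$ containing an innermost disk is bounded by its state circle, with every gap replaced by its detour.

\smallskip

\underline{Case 2:} There are several regions. Among the closed disks that contain a segment and are bounded by a simple closed curve in $J$, choose a minimal one, $\Delta$. It contains a polyhedral region $Q$. By minimality, $\bdy \Delta$ is a boundary curve of $Q$, and the other boundary curves of $Q$ bound innermost disks.

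Delete everything in the interior of $\Delta$. If $\bdy\Delta$ contains non-prime arcs, delete one of those too. Thus $\Delta$ either becomes an innermost disk or is added to a neighboring white face. What remains describes a connected $A$--adequate diagram with a maximal system of non-prime arcs, whose lower graphs are those of $D$ other than $\Gamma_Q$. Let $\Gamma_0$ be its upper graph, drawn with the same spokes as before, so that it misses $\Int \Delta$. The proposition holds for $\Gamma_0$ by induction.

Let $\Gamma_1$ be the upper graph of the picture inside $\Delta$, with $\bdy \Delta$ regarded as a state circle. Case 1 applies to $\Gamma_1$ and $\Gamma_Q$. In particular, $\Gamma_1$ lies in a disk $\Delta' \subset \Delta$, whose boundary is the curve in $\Gamma_1$ obtained from $\bdy \Delta$ by replacing the gaps of $\Gamma_1$ with their detours.

These gaps are subarcs of edges of $\Gamma_0$. Isotope $\Gamma_0$ by sliding each of them across its sector onto its detour. Now $\Gamma_0$ misses $\Int \Delta'$, and Definition \ref{def:graphs} gives
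$$\Gamma^+ = \Gamma_0 \cup (\Gamma_1 \cap \Int \Delta').$$
Let $F$ be the face of $\Gamma_0$ containing $\Int \Delta'$. Since $\Gamma_0$ is prime, $\overline F$ is a closed disk. It contains the disk $\Delta'$, and the detours lie on the boundaries of both. The remaining arcs of $\bdy \Delta'$ contain no vertices of $\Gamma_1$. So we may isotope $\Gamma_1$ by pushing these arcs out to $\bdy F$, keeping the rest of $\Gamma_1$ fixed.

After these two isotopies, $\Gamma^+ = \Gamma_0 \cup \Gamma_1$, where both graphs contain the curve $\bdy F$ and they lie on opposite sides of it. Every face of $\Gamma^+$ is therefore a face of $\Gamma_0$ or of $\Gamma_1$, so $\Gamma^+$ is prime. Each isotopy fixed the vertices and spokes of the graph being moved. Composing them with the homeomorphisms already found for $\Gamma_0$ and $\Gamma_1$ completes the induction.
\end{proof}

\section{$I$--bundles and pairs of faces}\label{sec:bundles}

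We now know that all of our plane graphs are prime. In this section, we use this to compute the Euler characteristic of the characteristic submanifold from the following graph.

\begin{define}
The \emph{pair graph} $X$ has a vertex for each unordered pair of distinct faces of a single graph, upper or lower. It has an edge for each unordered pair of distinct corners at a single white face. This edge joins the pair of upper faces containing the two corners to the pair of lower faces containing them. The edge is a \emph{diagonal} if its two corners are not adjacent.
\end{define}

\subsection{Sheets}

Let $\widetilde M$ be the universal cover of $M$, and let $T$ be the tree dual to the lifted white faces. The free group $\pi = \pi_1(M)$ acts freely on $T$, and $M$ is homotopy equivalent to $T/\pi$. A \emph{sheet} is a component of the preimage of $R$ in $\widetilde M$.

\begin{lemma}[Sheets are trees]\label{lem:sheets}
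Every sheet $U$ is contractible. It meets each lifted polyhedron in at most one face, and each lifted white face in at most one corner. The polyhedra and white faces that it meets form a subtree $T_U \subset T$. In particular, $R$ is $\pi_1$--injective in $M$.
\end{lemma}

\begin{proof}
The sheet is a union of faces, which are disks, glued along corners. By \eqref{eq:prime}, the dual graph of this decomposition maps to $T$ by a locally injective map. A locally injective map from a connected graph to a tree is an embedding.
\end{proof}

We may now apply the characteristic submanifold theorem; see \cite[Chapter V]{JS} or \cite{Joh}. Call a path with endpoints in $R$ \emph{essential} if it is not homotopic into $R$ relative to its endpoints.

\begin{theorem}[Jaco--Shalen, Johannson]\label{thm:jsj}
Let $M$ be a compact, orientable, irreducible $3$--manifold, and $R \subset \bdy M$ a nonempty, compact, $\pi_1$--injective surface. The characteristic submanifold $\Sigma$ of $(M,R)$ has the following properties.
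\begin{enumerate}
\item Its frontier consists of incompressible annuli and tori. Each component is either Seifert fibered, or an $I$--bundle with essential fibers that meets $R$ in its horizontal boundary.
\item Let $F$ be a compact, connected, orientable surface with $\chi(F)<0$. Every $\pi_1$--injective map $(F \times I, F \times \bdy I) \to (M,R)$ that takes fibers to essential paths is homotopic into $\Sigma$ as a map of pairs.
\end{enumerate}
\end{theorem}

In our case $\pi$ is free, so the frontier consists of annuli and the Seifert fibered components are solid tori. Cutting a handlebody along incompressible annuli preserves the Euler characteristic and creates no pieces with $\chi > 0$. Hence
\begin{equation}\label{eq:additive}
\negeul(\guts(M)) = \negeul(M) - \negeul(\Sigma).
\end{equation}

\begin{prop}\label{prop:pairs}
$\negeul(\Sigma) = \negeul(X)$.
\end{prop}

\begin{proof}
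Call an unordered pair $\{U,V\}$ of distinct sheets \emph{large} if its stabilizer in $\pi$ is non-abelian. We show that both sides equal
\begin{equation}\label{eq:sum}
\sum \big( \rank \Stab\{U,V\} - 1 \big),
\end{equation}
where the sum is over the $\pi$--orbits of large pairs.

\smallskip

\underline{Step 1:} The graph $X$. Construct the pair graph in $\widetilde M$ instead of $M$. By Lemma \ref{lem:sheets}, the result is the disjoint union of the trees $T_U \cap T_V$, over all pairs of distinct sheets. The group $\pi$ acts freely on this forest, with quotient $X$. So the components of $X$ correspond to the orbits of pairs with $T_U \cap T_V \neq \emptyset$, and have fundamental groups $\Stab\{U,V\}$. If instead $T_U \cap T_V = \emptyset$, the stabilizer preserves the shortest path between the two subtrees, and so is trivial. Thus all the stabilizers are finitely generated, and \eqref{eq:sum} equals $\negeul(X)$.

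\smallskip

\underline{Step 2:} The submanifold $\Sigma$. Call a component of the preimage of $\Sigma$ in $\widetilde M$ \emph{large} if its stabilizer is non-abelian. Equivalently, it covers an $I$--bundle of negative Euler characteristic; that Euler characteristic is one minus the rank of the stabilizer. A large component $Y$ is a product with essential fibers, so it joins two distinct sheets $U,V$. Since $\Stab Y \subset \Stab\{U,V\}$, this pair is large. It suffices to show that every large pair is joined by exactly one large component, for then the two stabilizers agree.

Let $\{U,V\}$ be large. The group $G = \Stab U \cap \Stab V$ has index at most two in $\Stab\{U,V\}$, so it is free of finite rank at least two. Choose a compact planar surface $F$ with $\pi_1(F) = G$. Since $U$, $V$, and $\widetilde M$ are contractible, there is a $G$--equivariant map $\widetilde F \times I \to \widetilde M$ that takes the two ends into $U$ and $V$. By Theorem \ref{thm:jsj}, the induced map $F \times I \to M$ is homotopic into $\Sigma$. Lifting the homotopy, we find a $G$--invariant component $Y$ that meets $U$ and $V$. This proves existence.

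Suppose that another large component $Y'$ joins $U$ to $V$. Then $G \cap \Stab Y'$ has index at most two in $\Stab Y'$, so it is non-abelian. This group preserves both $Y$ and $Y'$. Hence it preserves the unique frontier component of $Y$ that separates $Y$ from $Y'$. But that component covers an annulus and has cyclic stabilizer, a contradiction.
\end{proof}

\subsection{Discarding the diagonals}

The shift of the spokes in Proposition \ref{prop:embed} implies that diagonals contribute nothing to $\negeul(X)$.

\begin{lemma}[Diagonal lemma]\label{lem:diagonal}
Let $x$ be a diagonal, neither of whose endpoints has valence one in $X$. Then both endpoints have valence two, and every edge adjacent to $x$ is a diagonal.
\end{lemma}

\begin{proof}
Suppose that $x$ consists of the corners $i,j$ at a white face $w$ in the region $Q$. Let $y \neq x$ be any edge at the lower endpoint of $x$, and $z \neq x$ any edge at the upper endpoint. By \eqref{eq:prime}, distinct edges at a vertex of $X$ belong to distinct white faces. So $y$ and $z$ belong to white faces $w_y$ and $w_z$ other than $w$.

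Let $h$ be as in Proposition \ref{prop:embed}, and put $L = h(\Gamma_Q) \subset \Gamma^+$. This graph is prime, and agrees with $\Gamma^+$ near each vertex of $\Gamma_Q$. Join the corners of $x$ to those of $y$ by an arc in each of the two faces of $\Gamma_Q$ that contain them. Applying $h$ gives a simple closed curve $\lambda$ through $w$ and $w_y$. Similarly, $x$ and $z$ give a simple closed curve $\mu$ through $w$ and $w_z$, made of two arcs in faces of $\Gamma^+$. The interiors of all four arcs miss $L$.

The arcs of $\mu$ leave $w$ through corners $i,j$ of $\Gamma^+$, and those of $\lambda$ through corners $i+1, j+1$. Since $x$ is a diagonal, these four corners are distinct, and the two curves cross at $w$. By \eqref{eq:prime}, the interiors of the four arcs lie in four different faces of $L$. In particular $w_z$, like $w_y$, lies on $L$.

By the Jordan curve theorem, $\lambda$ and $\mu$ must cross again. The only possibility is that $w_y = w_z$ and that they cross at this vertex. Their four corners there are distinct and alternate, so $y$ and $z$ are diagonals. Finally, $y$ and $z$ were chosen independently, so the equality $w_y = w_z$ shows that each of them is unique.
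\end{proof}

\begin{corollary}\label{cor:X0}
Let $X_0 \subset X$ consist of the non-diagonal edges and their endpoints. Then $\negeul(\Sigma) = \negeul(X_0)$.
\end{corollary}

\begin{proof}
Delete from $X$ the diagonals that have an endpoint of valence one. This does not change $\negeul$. By Lemma \ref{lem:diagonal}, what remains is the disjoint union of $X_0$ with some points, paths, and cycles. Now apply Proposition \ref{prop:pairs}.
\end{proof}

\section{Product disks and the guts}\label{sec:guts}

It remains to count. Let $b$ be the number of white faces that are bigons, and let $p$ be the number of unordered pairs of faces of $\Gamma^+$ that share an edge. We express both $\|E_c\|$ and $\negeul(X_0)$ in terms of these numbers.

The boundary of an essential product disk in the upper polyhedron runs through two faces and crosses two distinct arcs of $K$. In terms of $\Gamma^+$, the notions of \cite[Definitions 4.2, 4.5, 5.2, and 5.9]{FKP} therefore read as follows.

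\begin{define}\label{def:ec}
Two edges of $\Gamma^+$ are \emph{equivalent} if they lie between the same two faces. Distinct equivalent edges $e,f$ determine a \emph{product disk} $E(e,f)$. A \emph{parabolic compression} replaces $E(e,f)$ by $E(e,g)$ and $E(g,f)$, where $g$ is a third edge in the same class.

The disk $E(e,f)$ is \emph{simple} if $e$ and $f$ meet at a bigon. A disk that is not simple is \emph{semi-simple} if repeated compressions reduce it to simple disks, and is \emph{complex} otherwise. A collection of product disks \emph{spans} the $I$--bundle of the upper polyhedron if every product disk can be reduced to members of the collection. The least number of complex disks in a spanning collection is $\|E_c\|$.
\end{define}

\begin{lemma}\label{lem:ec}
If every white face is a bigon, then $\|E_c\| = 0$. Otherwise, $\|E_c\| = c - b - p$.
\end{lemma}

\begin{proof}
View a collection of product disks as a graph, whose nodes are the $c$ edges of $\Gamma^+$. The disk $E(e,f)$ can be reduced to members of the collection exactly when $e$ and $f$ are connected in this graph. So the collection spans exactly when its components are the $p$ equivalence classes.

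For the collection of all simple disks, the components are the maximal chains of edges joined end to end at bigons. The complex disks are those that join different chains. If every vertex is a bigon, then $\Gamma^+$ is a circle and there is only one chain. Otherwise no chain closes up into a circle of bigons, since $\Gamma^+$ is connected, so there are $c - b$ chains. To connect these into $p$ classes, $c-b-p$ complex disks are necessary and sufficient.
\end{proof}

This is also the size of the particular set $E_c$ chosen in \cite[Section 5.2]{FKP}. When $\Gamma^+$ is not a circle, that construction takes $n-1$ disks from each class of $n$ edges, including all the simple ones, and calls the rest $E_c$.

\begin{lemma}\label{lem:count}
Suppose that some white face is not a bigon. Then $\negeul(M) = c - v_A$ and $\negeul(X_0) = 2c - b - e'_A - p$.
\end{lemma}

\begin{proof}
Some white face has at least three corners, so by Lemma \ref{lem:sheets} there are at least three sheets. Hence $S_A$ is not a disk, and $\negeul(M) = c - v_A$ by \eqref{eq:chiM}.

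Every edge of $X_0$ is the pair of corners on the two sides of a spoke. The $2c$ spokes give distinct edges, except that the two spokes at a bigon give the same one. So $X_0$ has $2c-b$ edges. Its vertices are the pairs of faces that share an edge, and by Lemma \ref{lem:lower} there are $e'_A + p$ of these.

We must still check that no component of $X_0$ is a tree. Follow a component of $K$, recording the pair of faces on its two sides. This gives a closed walk in $X_0$, which projects to the loop that this component traces in $T/\pi$. These walks cover $X_0$. So if a component of $X_0$ were a tree, some component of $K$, and hence of $\bdy R$, would be null-homotopic in $M$. Since $R$ is $\pi_1$--injective, it would have a disk component, and $S_A$ would be a disk.
\end{proof}

\begin{theorem}[Futer--Kalfagianni--Purcell]\label{thm:main}
For every connected $A$--adequate diagram,
$$\negeul(\guts(S^3 \cut S_A)) \: = \: \negeul(\GRA) - \|E_c\|.$$
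In particular, $\negeul(\guts(S^3 \cut S_A)) = \negeul(\GRA)$ whenever the upper polyhedron has no complex disks.
\end{theorem}

\begin{proof}
\underline{Case 1:} Some white face is not a bigon. By \eqref{eq:additive}, Corollary \ref{cor:X0}, and Lemmas \ref{lem:ec} and \ref{lem:count},
\begin{align*}
\negeul(\guts(M)) &= (c - v_A) - (2c - b - e'_A - p) \\
&= (e'_A - v_A) - (c - b - p) \\
&= -\chi(\GRA) - \|E_c\|.
\end{align*}
This forces $-\chi(\GRA) \geq 0$. As $\GRA$ is connected, $-\chi(\GRA) = \negeul(\GRA)$.

\smallskip

\underline{Case 2:} Every white face is a bigon. Then $\|E_c\| = 0$. The upper and lower graphs are all circles, so $X = T/\pi$ is homotopy equivalent to $M$. Thus $\negeul(\guts(M)) = 0$, by \eqref{eq:additive} and Proposition \ref{prop:pairs}. There are $c$ white faces and, by Lemma \ref{lem:lower}, $e'_A$ lower polyhedra. So \eqref{eq:chiM} reads $1 + e'_A - c = v_A - c$. Hence $\GRA$ is a tree, and $\negeul(\GRA) = 0$ as well.
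\end{proof}

\begin{example}
Let $\GA$ consist of two triangles that share a vertex $C$. Then $c = 6$, $b = 0$, and $\negeul(\GRA) = 1$. Each of the two lower graphs has two vertices and three edges, and $\Gamma^+$ is their union along a circle.

If the segments of the two triangles do not alternate around $C$, the diagram is a connected sum of trefoils. Here $\Gamma^+$ is a square with two opposite edges doubled, so $p = 5$, $\|E_c\| = 1$, and $\negeul(\guts(M)) = 0$. If the segments do alternate, then $\Gamma^+$ is the complete graph on four vertices. Now $p = 6$, $\|E_c\| = 0$, and $\negeul(\guts(M)) = 1$.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{Fibers}

The two cases above show that $\GRA$ is a tree exactly when every white face is a bigon. In that case each polyhedron is a product in which the white faces are vertical, so $M$ is an $I$--bundle with horizontal boundary $R$. Moreover $\GA$ is bipartite, so $S_A$ is orientable, and is therefore a fiber. Conversely, if $M$ is an $I$--bundle with horizontal boundary $R$, then there are only two sheets, and every white face is a bigon by Lemma \ref{lem:sheets}. This recovers the fibering criterion \cite[Theorem 5.11]{FKP} for $A$--adequate diagrams.

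\subsection{Homogeneous states}

A state $\sigma$ is \emph{homogeneous} if the crossings in each complementary region of its circles all receive the same resolution. The proof applies to any adequate, homogeneous state. In a region with $B$--resolutions, the local picture is reflected, so $h$ takes spoke $i$ to spoke $i-1$. Neither Case 2 of Proposition \ref{prop:embed} nor Lemma \ref{lem:diagonal} depends on the direction of the shift. Thus we also obtain the extension in \cite[Section 5.6]{FKP}:
$$\negeul(\guts(S^3 \cut S_\sigma)) = \negeul(\mathbb{G}'_\sigma) - \|E_c\|.$$

\subsection{The correction term}

We have not revisited the estimates of $\|E_c\|$ for special diagrams in \cite[Chapters 6--8]{FKP} and \cite{BMPW}, which also rely on tentacle chasing. By Lemma \ref{lem:ec}, these are statements about two--edge cuts in $\Gamma^+$. It would be interesting to know how many of them can be read off from the gluing in Proposition \ref{prop:embed}.

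\end{document}
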